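\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title{Uniform adelic maximality and invariant dimensions of geometric monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to X$ be a smooth proper family over a smooth curve in characteristic $p$, with $w$th Betti number $n$. We prove that pulling $f$ back to a curve of gonality $\gamma$ shrinks its adelic geometric monodromy group by an index of at most $c\gamma^{\alpha(n)}$, whatever the degree of the base change. If $X$ is proper or $p>n+1$, the constant $c$ depends only on $X$ and $n$, and not on $f$. Outside a set of primes whose product obeys the same bound, the $\ell$-adic monodromy is maximal, and the invariants of the $m$th tensor power commute with reduction modulo $\ell$ for all $m\le\ell/n$. This range of $m$ is optimal up to a constant factor. There is a version for $X$ of any dimension.
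\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth separated connected variety over $\bar\F_p$ and let $f:Y\to X$ be smooth and proper. Fix a geometric point $x$ and an integer $w$. Throughout, $\ell$ denotes a prime different from $p$. The group $\pi_1(X)$ acts on
$$V_\ell:=H^w(Y_x,\Q_\ell),$$
whose dimension $n$ does not depend on $\ell$; we assume $n\ge1$. Write $\Gamma_\ell$ for the image of this action, $\bG_\ell$ for its Zariski closure, and
$$\Gamma\subset\prod_\ell\GL(V_\ell)$$
for the image of $\pi_1(X)$ in the product, the \emph{adelic geometric monodromy group}. The identity component of $\bG_\ell$ is semisimple \cite{De80}. Let $\pi:\bG_\ell^{\rm sc}\to\bG_\ell^\circ$ be its universal cover.

Hui \cite{Hu15} showed, for projective $f$ and fixed $m$, that the invariants of $V_\ell^{\otimes m}$ and of its reduction have the same dimension for $\ell\gg0$. Assuming that the reduction of $V_\ell$ is semisimple, he deduced that $\pi^{-1}(\Gamma_\ell)$ is a hyperspecial maximal compact subgroup of $\bG^{\rm sc}_\ell(\Q_\ell)$ for $\ell\gg0$. Cadoret, Hui and Tamagawa \cite{CHT17} removed the assumption and allowed proper $f$. B\"ockle, Gajda and Petersen \cite{BGP19} treated abstract compatible systems. In these results the meaning of $\ell\gg0$ depends on the family, and on $m$, in an unspecified way. This paper concerns bounds that hold for infinitely many families at once.

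Over $\mathbb C$ such bounds come from analysis. Maximality follows from strong approximation \cite{MVW84}, and Hodge theory shows that a given base carries only finitely many monodromy representations of given rank \cite{De87}. The loss of monodromy under base change to a curve of small gonality is controlled by the Li--Yau inequality and expansion in finite groups. This is due to Abramovich \cite{Ab96} for modular curves and to Ellenberg, Hall and Kowalski \cite{EHK12} for more general families. These tools are not available in characteristic $p$. There, elliptic curves were treated by Cojocaru and Hall \cite{CH05} in terms of the genus and by Poonen \cite{Po07} in terms of the gonality. For general families, Cadoret and Tamagawa proved that the genus of the associated covers of prime level tends to infinity \cite{CT19a}, and obtained partial results on their gonality \cite{Ca12,CT16}.

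To state our results, let $k\supset\bar\F_p$ be algebraically closed and consider morphisms
\begin{equation}\label{chain}
C'\longrightarrow C\longrightarrow X_k,
\end{equation}
where $C$ and $C'$ are smooth connected $k$-curves, the first map is non-constant, and $\pi_1(C)$ maps onto $\Gamma$. If $X$ is a curve, we may take $C=X_k$. In general we may take a geometric generic linear section of an affine open subset of $X$, by Bertini's theorem \cite{Jo83}. Let $\Gamma'\subset\Gamma$ and $\Gamma'_\ell\subset\Gamma_\ell$ be the images of $\pi_1(C')$. Let $\gamma=\gon(C')$ be the least degree of a non-constant rational function on $C'$.

\begin{mainthm}\label{main}
There are constants $\alpha=\alpha(n)$ and $c=c(f)$ such that the following hold for every diagram \eqref{chain}.
\begin{enumerate}[(i)]
\item $[\Gamma:\Gamma']\le c\gamma^\alpha$.
\item There is a set $\Sigma$ of primes with $\prod_{\ell\in\Sigma}\ell\le c\gamma^\alpha$ such that $\pi^{-1}(\Gamma'_\ell)$ is hyperspecial for all $\ell\notin\Sigma$. Moreover, $\pi^{-1}(\Gamma_\ell)$ is hyperspecial for all $\ell>c$.
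\item If $X$ is proper or $p>n+1$, then $c$ can be chosen to depend only on $X$ and $n$.
\end{enumerate}
\end{mainthm}

Part (i) controls all levels at once, including high prime powers and products of many small primes. In (iii), neither the weight, the dimension of $Y$, nor the finite field over which $f$ is defined enters the bound.

Here is a case with $X$ of any dimension. Suppose $X\subset\A^M$, and let $X'$ be a smooth dense open subset of an irreducible hypersurface $P(x,t)=0$ in $X\times\A^1$ which dominates both factors. The preimage of a generic linear section has gonality at most $\deg X\cdot\deg_xP$. So the index of the monodromy of $X'$ is bounded independently of the degree of $X'\to X$.

\begin{mainthm}\label{inv}
The set $\Sigma$ can be chosen so that the following holds for $\ell\notin\Sigma$. If $\bar V_\ell$ is the reduction of any $\Gamma'_\ell$-stable lattice in $V_\ell$, then $\Gamma'_\ell$ acts semisimply on $\bar V_\ell$, and
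\begin{equation}\label{invs}
\dim_{\F_\ell}(\bar V_\ell^{\otimes m})^{\Gamma'_\ell}=\dim_{\Q_\ell}(V_\ell^{\otimes m})^{\Gamma'_\ell}\qquad\text{for all }m\le\ell/n.
\end{equation}
The same holds for $\Gamma_\ell$ when $\ell>c$.
\end{mainthm}

The main new ingredient is a statement about arbitrary covers of curves. It involves a condition on $p$-subgroups, \emph{$\theta$-mildness}, which is defined in \S3 and is empty for groups of order prime to $p$.

\begin{mainthm}\label{gon}
For every integer $D\ge1$ and every $\varepsilon>0$ there are $\delta>0$ and $N_0$ with the following property. Let $C_1\to C_0$ be a separable cover of smooth connected $k$-curves of degree $N\ge N_0$, and let $G$ be the group of its Galois closure. Suppose that $|G|\le N^D$, that $G$ is $N^\delta$-mild, and that $k(C_1)$ is generated over $k(C_0)$ by a function of degree at most $N^\delta$. Then $G$ has a subgroup of index at most $N^\varepsilon$ with an abelian quotient of order at least $N^{1-\varepsilon}$.
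\end{mainthm}

Kummer and Latt\`es covers satisfy the hypotheses, and the theorem says that all other examples resemble them. In \S2 we show that $G$ acts on varieties of larger and larger dimension, for as long as their coordinate curves have large genus. When this process stops, the classification of surfaces gives Theorem \ref{gon} (\S3). Theorem \ref{main} is deduced in \S4, with \cite{CHT17} as input; part (iii) rests on a finiteness theorem of Litt \cite{Li21}. Theorem \ref{inv} then follows from standard representation theory (\S5).

Placing a variety on a larger one of least weighted degree is an idea from Castelnuovo theory and transcendence theory; see \cite{CP99,AD99,Wa20}. The treatment of surfaces follows Serre \cite{Se09} and Chen and Shramov \cite{CS21}.

We show in \S6 that the range in \eqref{invs} has the right order of magnitude, and that $\alpha$ cannot be less than $1$. We expect $\alpha=1$ to be admissible, but do not prove it; our exponent is large. We also do not know whether (iii) holds for wildly ramified families, or whether $c$ can be made independent of the moduli of $X$.

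\section{Envelopes}

In \S2 and \S3, a finite group $G$ acts faithfully and transitively on a set $\Omega$ with $N$ elements, and $|G|\le N^D$. A \emph{$G$-field} is a field $E$ generated over $k$ by pairwise distinct elements $x_s$ ($s\in\Omega$), on which $G$ acts by $k$-automorphisms with $gx_s=x_{gs}$. Its \emph{dimension} $e$ is its transcendence degree, which we require to be positive. For $T\subset\Omega$ put $x_T=(x_s)_{s\in T}$. A \emph{basis} is a subset $B$ such that $x_B$ is a transcendence basis. We call $E$ \emph{$\theta$-small} if
\begin{equation}\label{small}
[E:k(x_B)]\le\Delta:=\theta|G|N^{-e}\quad\text{for every basis }B.
\end{equation}
If $\theta\le N$, this forces $e\le D+1$.

For a reduced closed $V\subset\A^\kappa$, let $\deg V$ be the degree of its projective closure. Let $H_V(t)$ be the dimension of the space of functions on $V$ given by polynomials of degree at most $t$. Suppose $V$ is irreducible of dimension $d$. We use B\'ezout's inequality and the following facts. Coordinate projections do not increase the degree. If $d$ of the coordinates form a transcendence basis, then $k(V)$ has degree at most $\deg V$ over the field they generate. Finally, by \cite{Ch89},
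\begin{equation}\label{chardin}
H_V(t)\le\deg V\binom{t+d}{d}.
\end{equation}
The next lemma is a form of the lower bound of \cite{CP99}. We prove it with the B\'ezoutian of \cite{SS75}.

\begin{lemma}\label{interp}
Let $V\subset\A^\kappa$ be a union of $d$-dimensional irreducible components of the zero set of some polynomials of degree at most $t$.
\begin{enumerate}[(i)]
\item If $V$ is irreducible and $x_1,\dots,x_d$ is a transcendence basis of $k(V)$, then the monomials of degree at most $\kappa t$ span $k(V)$ over $k(x_1,\dots,x_d)$.
\item $H_V(\tau)\ge\deg V\binom{\tau-\kappa t+d}{d}$ for $\tau\ge\kappa t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $x_1,\dots,x_d$ are algebraically independent on each component, and put $K=k(x_1,\dots,x_d)$ and $r=\kappa-d$. The generic points of $V$ are isolated zeros of the given polynomials in $\A^r_K$. By prime avoidance, they are isolated zeros of $r$ suitable $K$-linear combinations $f_1,\dots,f_r$. Let $R$ be the product of the local rings of $K[y]/(f_1,\dots,f_r)$ at these points. Write
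$$f_i(y)-f_i(z)=\sum_jf_{ij}(y,z)(y_j-z_j),\qquad\deg f_{ij}<t,$$
and let $\beta=\det(f_{ij})\in R\otimes_KR$. By Cramer's rule $(y_j-z_j)\beta=0$. Hence contraction with $\beta$ is an $R$-linear map $\Hom_K(R,K)\to R$.

Over $\bar K$, the socle of $\Hom_K(R,K)$ is spanned by the evaluations at the points $a$. The evaluation at $a$ maps to $\beta(y,a)$, which is non-zero in the local ring at $a$ by Wiebe's lemma \cite[\S2.3]{BH93}. So the map is injective, hence bijective. Thus monomials of degree at most $\kappa t$ span $R$, and so they span the product of the function fields of the components of $V$. This gives (i).

For general linear coordinates that product has dimension $\deg V$ over $K$. Multiplying a monomial basis by monomials in $x_1,\dots,x_d$ gives (ii).
\end{proof}

For irreducible $Z\subset\A^\kappa$ and real $m\ge1$, put
$$w_Z(m)=\min\{\deg V\cdot m^{\dim V}:\ V\supset Z\text{ closed and irreducible}\}.$$
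A variety attaining the minimum is an \emph{$m$-envelope} of $Z$. Envelopes that persist over a range of scales are unique, in the following strong sense.

\begin{lemma}\label{unique}
For each integer $b\ge1$ there is $c_b$ with the following property. Let $\mu\ge\theta\ge c_b\kappa^{b+1}$ and $w_Z(\mu)\le\mu^b$. Let $W$, of dimension $d$, be both a $\mu$-envelope and a $\mu\theta^2$-envelope of $Z$. Then $W$ is a component of the zero set of some polynomials of degree less than $\mu\theta$. It is the only irreducible variety containing $Z$ of dimension $d$ and degree at most $\theta\deg W$.
\end{lemma}

\begin{proof}
Let $Z(t)$ be the zero set of all polynomials of degree at most $t$ that vanish on $Z$. Call a variety as in the last sentence of the lemma a \emph{competitor}. Every competitor lies in $Z(t)$ for $t<\mu\theta$. Otherwise B\'ezout's inequality gives a variety containing $Z$, of dimension $d-1$ and degree less than $\mu\theta^2\deg W$, and $W$ is not a $\mu\theta^2$-envelope.

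We have $d\le b$, and \eqref{chardin} gives
\begin{equation}\label{hz}
H_Z(\tau)\le H_W(\tau)\le\deg W\,(2\tau)^d\le(2\tau)^b\qquad(\tau\ge\mu).
\end{equation}
If $c_b$ is large, any $b+1$ coordinates therefore satisfy a non-trivial relation of degree at most $t_0=\lceil\mu\rceil$ on $Z$. Hence $\dim Z(t_0)\le b$.

Put $u=4^{b+1}b!$. Let $t\ge t_0$ and $\tau=u\kappa t$, and let $V\supset Z$ be a component of $Z(t)$ of dimension $d'>d$. Then $\deg V\ge\mu^{d-d'}\deg W$, and Lemma \ref{interp} gives
$$H_V(\tau)\ge\frac{\deg V\,(\tau/2)^{d'}}{b!}\ge\deg W\,(\tau/2)^d\frac{\tau}{2\mu\,b!}>\deg W\,(2\tau)^d.$$
By \eqref{hz}, $V\not\subset Z(\tau)$. After $b$ repetitions we reach $t=t_0(u\kappa)^b$, for which all components of $Z(t)$ containing $Z$ have dimension at most $d$. If $c_b$ is large, then $\tau=u\kappa t<\mu\theta$. So every competitor, including $W$, is a component of $Z(t)$.

If $V\ne W$ were a competitor, then $\deg V\ge\deg W$ and $V\cup W\subset Z(\tau)$. This would give
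$$H_Z(\tau)=H_{V\cup W}(\tau)\ge2\deg W\,(1-1/u)^d\binom{\tau+d}d>H_W(\tau),$$
which is absurd.
\end{proof}

\begin{prop}\label{raise}
There are $\eta_0\in(0,1/68)$ and $c_0>1$, depending only on $D$, with the following property. Let $0<\eta\le\eta_0$ and $\theta=N^\eta$, and let $N$ be large in terms of $D$ and $\eta$. If $E$ is a $\theta$-small $G$-field of dimension $e$, then at least one of the following holds.
\begin{enumerate}[(i)]
\item There is a $\theta^{c_0}$-small $G$-field of dimension greater than $e$.
\item For each basis $B$ there is $T\subset\Omega$ with $|T|\le\theta$ such that the monomials in $x_T$ of degree at most $N\theta^{-35}$ span $E$ over $k(x_B)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{\textbf{Step I}}. Put $b=2D+2$, $J=4(b+1)$ and $\eta_0=1/(68+2J)$. The scales
$$m_j=N\theta^{-34-j}\qquad(0\le j\le J)$$
lie between $N^{1/2}$ and $N$. For $T\subset\Omega$ containing a basis, let $Z_T\subset\A^T$ be the variety with generic point $x_T$, and write $w_T=w_{Z_T}$. Projection shows that $w_T\le w_{T'}$ for $T\subset T'$. By \eqref{small}, the multidegrees of the closure of $Z_T$ in $(\PP^1)^T$ are at most $\Delta$, so $\deg Z_T\le|T|^e\Delta$. If $|T|=O_{D,\eta}(\log N)$, it follows that
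\begin{equation}\label{wbound}
w_T(m_j)\le\theta^2|G|\le N^{D+1}\le m_j^b.
\end{equation}

Put $\nu=\lceil(D+1)\log_2N\rceil+b$. Some set $T_0$ with at most $\nu$ elements contains a basis and generates $E$. If there is $T\supset T_0$ with $|T|\le2|T_0|+2\nu$ and $w_T(m_j)\ge\theta w_{T_0}(m_j)$ for some $j$, replace $T_0$ by $T$. Each replacement multiplies $\prod_jw_{T_0}(m_j)$ by at least $\theta$. By \eqref{wbound}, there are at most $(J+1)(D+1)/\eta$ replacements. We end with a set $T_0$ such that $\kappa:=2|T_0|+2\nu$ is $O_{D,\eta}(\log N)$ and
\begin{equation}\label{stable}
w_{T_0}(m_j)\le w_T(m_j)<\theta w_{T_0}(m_j)\qquad(T\supset T_0,\ |T|\le\kappa,\ 0\le j\le J).
\end{equation}

\textit{\textbf{Step II}}. At the scales $m_j$, the function $w_{T_0}$ is the minimum of at most $b+1$ monomials $a_im^i$, and each of these is minimal on an interval. So one variety $W_0$, of dimension $d$ with $e\le d\le b$, is an envelope of $Z_{T_0}$ at five consecutive scales $\mu/\theta,\mu,\dots,\mu\theta^3$.

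Let $T$ be as in \eqref{stable} and let $m\in\{\mu,\mu\theta^2\}$. If an $m$-envelope of $Z_T$ had dimension greater than $d$, then
$$w_T(m/\theta)\le\theta^{-d-1}w_T(m)<\theta^{-d}w_{T_0}(m)=w_{T_0}(m/\theta),$$
contrary to \eqref{stable}. Dimension less than $d$ is excluded in the same way at the scale $m\theta$. Hence a $d$-dimensional irreducible $W_T\supset Z_T$ of least degree is an envelope at both scales, and
$$\deg W_0\le\deg W_T<\theta\deg W_0.$$
Lemma \ref{unique} applies to $W_T$.

Call $T$ \emph{admissible} if $|T|\le\kappa$ and $T\supset gT_0$ for some $g\in G$. By symmetry, the above holds for all admissible $T$. By uniqueness, the identification $\A^T\cong\A^{gT}$ carries $W_T$ to $W_{gT}$.

Let $T\subset T'$ be admissible. The closure of the projection of $W_{T'}$ to $\A^T$ contains $Z_T$ and has degree less than $\theta\deg W_T$. It has dimension $d$, because $W_T$ is a $\mu$-envelope and $\mu\ge\theta$. By Lemma \ref{unique}, it equals $W_T$. Thus $k(W_T)\subset k(W_{T'})$.

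\textit{\textbf{Step III}}. Suppose $d=e$. For a basis $B$, take $T=T_0\cup B$. Then $W_T=Z_T$ has function field $E$. By Lemmas \ref{unique} and \ref{interp}(i), monomials of degree at most $\kappa\mu\theta\le N\theta^{-35}$ span $E$ over $k(x_B)$. This is (ii).

\textit{\textbf{Step IV}}. Suppose $d>e$. For admissible $T\supset T_0$ we have $[k(W_T):k(W_0)]\le\deg W_T\le N^{D+1}$. So by adding at most $\nu-b$ elements to $T_0$, we reach a set $T_1$ with $k(W_{T_1\cup\{s\}})=k(W_{T_1})$ for all $s\in\Omega$. Call this field $E^\sharp$, and let $y_s\in E^\sharp$ be the $s$th coordinate. For admissible $T\supset T_1$, the tuple $y_T$ is a generic point of $W_T$. Since $W_T\supset Z_T$, the $y_s$ are pairwise distinct.

Let $g\in G$, $s\in\Omega$ and $T=T_1\cup\{s\}$. The set $T_1\cup gT$ is admissible, so $y_{gT}$ is a generic point of $W_{gT}\cong W_T$. Hence $y_t\mapsto y_{gt}$ ($t\in T$) defines a $k$-embedding of $E^\sharp$ into itself. It is determined by its values on $y_{T_1}$, so it does not depend on $s$, and it sends $y_s$ to $y_{gs}$ for every $s$. These embeddings make $E^\sharp$ a $G$-field of dimension $d$. For a basis $B$ of $E^\sharp$, \eqref{wbound} gives
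$$[E^\sharp:k(y_B)]\le\deg W_{T_1\cup B}\le\theta^2|G|\mu^{-d}\le\theta^{c_0}|G|N^{-d},$$
where $c_0=2+b(34+J)$. This is (i).
\end{proof}

\section{Gonality}

A \emph{section} of $G$ is a quotient of a subgroup. For $\theta\ge1$, we call $G$ \emph{$\theta$-mild} if the following two conditions hold.
\begin{enumerate}
\item[(M1)] Every section of $G$ which is a $p$-group of exponent at most $p^6$ has order at most $\theta$.
\item[(M2)] Suppose a subgroup $A$ acts faithfully on a smooth projective connected curve of genus $g$ over an algebraically closed field of characteristic $p$, with $2g-2<|A|$. Then the Sylow $p$-subgroups of the point stabilizers have order at most $\theta$.
\end{enumerate}
We use two theorems of Jordan type. A finite subgroup $R$ of $\GL_b$ over a field of prime characteristic $r$ has a normal abelian subgroup of index at most $J(b)|R|_r^3$, where $|R|_r$ is the $r$-part of $|R|$ \cite[Thm.~0.4]{LP11}. A finite group of birational automorphisms of a surface of Kodaira dimension $0$, in any characteristic, has an abelian subgroup whose index is at most an absolute constant \cite[\S1]{CS21}.

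\begin{lemma}\label{hurwitz}
Let $G$ be $\theta$-mild. Let $A\subset G$ act faithfully on a regular, projective, geometrically integral curve of arithmetic genus $g\ge2$ over a field $K$ of characteristic $p$. Then $2g-2\ge(10\theta)^{-32}|A|$.
\end{lemma}

\begin{proof}
We may assume $\xi:=(2g-2)/|A|<1$. Let $F$ be the function field. The Riemann--Hurwitz formula reads
$$\xi=2g_0-2+\sum_v\deg(v)\,d_v/e_v,$$
where $v$ runs over the places of $F^A$, and $d_v$ and $e_v$ are the different exponent and the ramification index above $v$.

Write an inertia group above $v$ as $I=P\rtimes U$, with $P$ a $p$-group and $U$ cyclic of order prime to $p$. The group $I$ fixes a point of the smooth model of $F\bar K$, whose genus is at most $g$. So $|P|\le\theta$ by (M2). At the place in question, $F^I/F^A$ is unramified and $F/F^U$ is totally and tamely ramified. If $d'$ and $e'$ are the invariants of $F^U/F^I$, then $e'$ divides $|P|$, and transitivity of the different gives
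$$d_v/e_v=(d'+1)/e'-1/e_v.$$
The places with $e_v>1$ have $d_v/e_v\ge1/2$, so their total degree is at most $5$. Hence
$$\xi=a/\Lambda-\sum_{i=1}^r1/e_i$$
with integers $a$, $\Lambda\le\theta$, $e_i\ge2$ and $r\le5$. If all $e_i>10\Lambda$, then $\xi>0$ gives $\xi\ge1/(2\Lambda)$. Otherwise absorb a term with $e_i\le10\Lambda$ into $a/\Lambda$, which at most squares $10\Lambda$. This happens at most five times, so $\xi\ge(10\theta)^{-32}$.
\end{proof}

Put $h=60\theta^3$, and let $G$ be $\theta$-mild. By (M1) and Dickson's list of finite subgroups of $\PGL_2$, a section of $G$ which embeds in $\PGL_2$ over a field of characteristic $p$ has a characteristic cyclic subgroup of order prime to $p$ and index at most $h$. On a curve of genus one, the translations have index at most $24$. Therefore:
\begin{equation}\label{low}
\parbox{0.8\textwidth}{a section of $G$ acting faithfully on a smooth projective curve of genus at most $1$ has an abelian subgroup of index at most $h$ which is generated by two elements.}
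\end{equation}

\begin{lemma}\label{surface}
Let $G$ be $\theta$-mild, with $\theta$ larger than an absolute constant. Let $R\subset G$ act faithfully on a smooth projective surface $S$ over an algebraically closed field $k'$ of characteristic $p$. Suppose $S$ has two fibrations whose general fibres $F_1,F_2$ are integral of arithmetic genus at most $1$, with $F_1\cdot F_2>0$. Then $R$ has a subgroup $R'$ of index at most $\theta^{10}$ whose commutator subgroup is cyclic and central in $R'$.
\end{lemma}

\begin{proof}
The divisor $M=F_1+F_2$ is nef and big, and $K_S\cdot M\le0$ by adjunction. Run the $R$-equivariant minimal model program \cite[\S5]{CS21}, ending with a surface $S_0$.

If $K_{S_0}$ is nef, its pullback is orthogonal to $M$, hence numerically trivial by the Hodge index theorem. Then $S$ has Kodaira dimension $0$ and we are done. If $S_0$ is a del Pezzo surface, then $R$ acts faithfully on $H^0(-3K_{S_0})$, which has dimension at most $55$. Its $p$-subgroups have exponent at most $p^6$, so $|R|_p\le\theta$, and $R$ has an abelian subgroup of index at most $J(55)\theta^3$.

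In the remaining case $S_0$ is an equivariant conic bundle over a curve $B$. This curve is dominated by $F_1$ or $F_2$, so it has genus at most $1$. The kernel $R_1$ of the action on $B$ lies in $\PGL_2(k'(B))$. Let $U\subset R_1$ be a characteristic cyclic subgroup of order prime to $p$ and index at most $h$. For a generator of $U$, the invariant $\mathrm{tr}^2/\det=2+\zeta+\zeta^{-1}$ lies in $k'$, so conjugation by $R$ preserves it. Hence $R$ acts on $U$ through $\pm1$.

By \eqref{low}, some subgroup $R_2$ of index at most $2h$ contains $U$ in its centre and acts on $B$ through an abelian group with two generators. Lift these to $a,b\in R_2/U$. The element $a$ has at most $h$ conjugates, so it commutes with $b^j$ for some $1\le j\le h$. The abelian group $\langle a,b^j\rangle$ has index at most $h^2$ in $R_2/U$. Its preimage $R'$ has index at most $2h^3\le\theta^{10}$ in $R$.
\end{proof}

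\begin{lemma}\label{orbit}
Let a finite group $R$ with cyclic central commutator subgroup act transitively on a set $O$. Then each orbit of a point stabilizer has at most $|O|^{1/2}$ elements.
\end{lemma}

\begin{proof}
We may assume that the action is faithful. The stabilizer $P$ of $s$ then meets the centre $Z$ trivially, so it is abelian. For $a\in R$, the commutators $[u,a]$ with $u\in P$ form a cyclic subgroup of $Z$, of order $m$ say, and $|P\cdot as|\le m$. If $a^j\in PZ$, then $a^j$ commutes with $P$, so $m\mid j$. Thus $|O|=[R:PZ]\,|Z|\ge m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gon}]
\textit{\textbf{Step I}}. The $N$ conjugates of the given function generate an $N^\delta$-small $G$-field of dimension one. Choose $\delta$ with
$$c_0^{D+1}\delta\le\min\{\eta_0,\ \varepsilon/(10D+14)\},$$
and apply Proposition \ref{raise} repeatedly. The dimension cannot exceed $D+1$. So we reach a $\theta$-small $G$-field $E$, of dimension $e$, which satisfies (ii) of that proposition, with $N^\delta\le\theta\le N^{c_0^D\delta}$. The group $G$ is $\theta$-mild, and $\theta$ is large if $N_0$ is.

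Fix a basis $B$. For $T\subset\Omega$, let $K_T$ be the algebraic closure of $k(x_T)$ in $E$, and let $G(T)$ be the subgroup of $G$ acting trivially on $K_T$. For $s\in B$ put
$$A_s=G(B\setminus s),\qquad n_s=[K_{B\setminus s}:k(x_{B\setminus s})].$$
The pointwise stabilizer of $B\setminus s$ has order at least $|G|N^{1-e}$, and it acts on $K_{B\setminus s}$ through a group of order at most $n_s$. Together with \eqref{small}, this gives
\begin{equation}\label{sizes}
|A_s|\ge\frac N\theta\cdot\frac\Delta{n_s},\qquad[E:K_{B\setminus s}(x_u)]\le\frac\Delta{n_s}\quad\text{if }x_u\notin K_{B\setminus s}.
\end{equation}
The second quantity bounds the order of the stabilizer of $u$ in $A_s$. Hence
\begin{equation}\label{big}
|A_s\cdot u|\ge N/\theta\quad\text{if }x_u\notin K_{B\setminus s}.
\end{equation}

\textit{\textbf{Step II}}. We show that the coordinate curves have genus at most one. Let $s\in B$. If $e=1$, put $E'=E$ and $K=k$. If $e\ge2$, let $t\in B\setminus s$, let $k'$ be an algebraic closure of $K_{B\setminus\{s,t\}}$, and put $E'=k'E$. The group $R_t=G(B\setminus\{s,t\})$, which contains $A_s$ and $A_t$, acts faithfully on $E'$ over $k'$. Let $K$ be the algebraic closure of $k'(x_t)$ in $E'$. Since $K_{B\setminus s}$ is algebraically closed in $E$, the field $K$ is purely inseparable over $k'K_{B\setminus s}$. So $A_s$ acts trivially on $K$.

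In both cases $E'/K$ is the function field of a regular projective curve, which is geometrically integral \cite[Ch.~7]{Ba01}. Let $g$ be its arithmetic genus and put $r=[E':K(x_s)]$. By \eqref{sizes}, the polar divisor of each $x_u$ has degree at most $\Delta/n_s$. By Proposition \ref{raise}(ii), $E'$ has a basis $z_1,\dots,z_r$ over $K(x_s)$ whose poles are bounded by a single divisor of degree at most $N\theta^{-34}\Delta/n_s\le\theta^{-33}|A_s|$. The functions $z_ix_s^j$ with $0\le j\le M$ are linearly independent over $K$. For large $M$, Riemann--Roch gives
$$r(M+1)\le\theta^{-33}|A_s|+rM+1-g.$$
Thus $2g-2\le2\theta^{-33}|A_s|$, and Lemma \ref{hurwitz} forces $g\le1$.

The curve with function field $K_{\{s\}}$ is dominated by this curve after extension of scalars. So it also has genus at most $1$.

\textit{\textbf{Step III}}. Suppose $e\ge2$. Take a smooth projective $R_t$-equivariant model of $E'/k'$ on which $x_s$ and $x_t$ are morphisms. By Step II, applied to $(s,t)$ and to $(t,s)$, their Stein factorizations satisfy the hypothesis of Lemma \ref{surface}. Let $R'_t\subset R_t$ be the resulting subgroup.

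Let $a\in A_s\cap R'_t$. We claim that $x_{as}\in K_{B\setminus t}$. If not, then by \eqref{big} the orbit of $as$ under $A_t\cap R'_t$ has at least $N\theta^{-11}>N^{1/2}$ elements. But $A_t$ fixes $s$, so this contradicts Lemma \ref{orbit} for $O=R'_t\cdot s$.

\textit{\textbf{Step IV}}. For any $e\ge1$, let $A'$ be the intersection of $A_s$ with all $R'_t$, $t\in B\setminus s$. Since $x_B$ is algebraically independent, the intersection of the subfields $K_{B\setminus t}$ of $E$ ($t\ne s$) is $K_{\{s\}}$. So $A'\cdot s$ lies in
$$\Omega_1=\{u\in\Omega:K_{\{u\}}=K_{\{s\}}\},$$
and \eqref{big} gives $|\Omega_1|\ge N\theta^{-10e}$.

The set $\Omega_1$ is a block. Its stabilizer $G_1$ therefore has index at most $\theta^{10e}$, and acts on $K_{\{s\}}$ through a quotient of order at least $|\Omega_1|$. By Step II and \eqref{low}, this quotient has an abelian subgroup of index at most $h$. Since $h\theta^{10e}\le\theta^{10D+14}\le N^\varepsilon$, its preimage in $G_1$ is the required subgroup.
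\end{proof}

\section{Maximality}

We return to the notation of \S1. After replacing $X$ by a connected finite \'etale cover, the following three statements are known.
\begin{itemize}
\item All $\bG_\ell$ are connected, and for $\ell\gg0$ we have $\pi^{-1}(\Gamma_\ell)=\cG_\ell(\Z_\ell)$ for a semisimple model $\cG_\ell$ of $\bG^{\rm sc}_\ell$ \cite[Thms.~1.1, 1.2]{CHT17}.
\item For $\ell\gg0$, the group $\Gamma_\ell$ is generated by its pro-$\ell$ subgroups \cite[Thm.~1.1]{CT19b}.
\item $\Gamma$ has an open subgroup which is the product of its projections \cite[Thm.~1.2]{BGP18}.
\end{itemize}
The cokernel of $\pi$ on $\Q_\ell$-points is killed by $|\ker\pi|\le2^n$. So the first two statements give $\Gamma_\ell=\pi(\cG_\ell(\Z_\ell))$ for $\ell\gg0$. Also, a group generated by pro-$\ell$ subgroups has no proper open subgroup of index less than $\ell$.

For the original $X$, we conclude that there are an open subgroup
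$$\Gamma^\circ=\prod_\ell\Gamma^\circ_\ell\subset\Gamma$$
and a number $\ell_1\ge[\Gamma:\Gamma^\circ]$, as large as we like in terms of $n$, with the following properties. For $\ell\le\ell_1$, the group $\Gamma^\circ_\ell$ is a uniform pro-$\ell$ group \cite{DDMS} with semisimple Lie algebra. For $\ell>\ell_1$, it equals $\pi(\cG_\ell(\Z_\ell))$.

In the second case, $\Gamma_\ell^\circ$ is perfect, and it is the subgroup of $\Gamma_\ell$ generated by the pro-$\ell$ subgroups. Its prosolvable radical has a pro-$\ell$ subgroup of index at most $2^n$. The quotient by the radical is a product of at most $n$ simple groups of Lie type in characteristic $\ell$, each contained in $\GL_{n^2}(\F_\ell)$.

Below, $c_1,c_2,\dots$ depend only on $p$ and on the conjugacy class of $\Gamma$ in $\prod_\ell\GL_n(\Q_\ell)$. For an open subgroup $H\subset\Gamma^\circ$, let $\Sigma(H)$ be the set of $\ell$ such that $\ell\le\ell_1$ or $\Gamma^\circ_\ell\not\subset H$.

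\begin{lemma}\label{level}
Let $H\subset\Gamma^\circ$ be open of index $N$. Then $\prod_{\ell\in\Sigma(H)}\ell\le c_1N$. The closed commutator subgroup of $H$ contains an open normal subgroup of $\Gamma^\circ$ of index at most $c_2N^{4n^2}$.
\end{lemma}

\begin{proof}
Let $H_\ell$ be the projection to $\Gamma^\circ_\ell$ of $H\cap\prod_{\ell'\le\ell}\Gamma^\circ_{\ell'}$. Then $N=\prod_\ell[\Gamma^\circ_\ell:H_\ell]$. Let $\ell\in\Sigma(H)$ with $\ell>\ell_1$, and suppose $H_\ell=\Gamma^\circ_\ell$. By Goursat's lemma, the non-trivial group $\Gamma^\circ_\ell/(H\cap\Gamma^\circ_\ell)$ is a section of $\prod_{\ell'<\ell}\Gamma^\circ_{\ell'}$. So a simple group of Lie type in characteristic $\ell$ is a section of $\GL_n(\F_{\ell'})$, with $\ell_1<\ell'<\ell$.

A non-abelian simple section of $\GL_n(\F_{\ell'})$ has order bounded in terms of $n$, or is of Lie type in characteristic $\ell'$ \cite[Thm.~0.2]{LP11}. Simple groups of Lie type in distinct characteristics $\ge5$ are not isomorphic; see \cite{Se13}, from which this argument is taken. So $H_\ell\ne\Gamma_\ell^\circ$, and $[\Gamma^\circ_\ell:H_\ell]\ge\ell$. This proves the first assertion.

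Let $U_\ell$ be $\Gamma^\circ_\ell$ for $\ell\le\ell_1$, and the image of the first congruence subgroup of $\cG_\ell(\Z_\ell)$ otherwise. Let $U_\ell(a)$ be its subgroup of $\ell^a$th powers. As $U_\ell$ is normal in $\Gamma^\circ$, the index of $H\cap U_\ell$ in $U_\ell$ divides $N$. Hence $H\supset U_\ell(a)$ for $a=v_\ell(N)$.

The Lie algebra of $U_\ell$ is perfect. By the Campbell--Hausdorff formula, the closed commutator subgroup of $U_\ell(a)$ contains $U_\ell(2a+b_\ell)$ for some $b_\ell$ independent of $a$. For $\ell>\ell_1$ we may take $b_\ell=1$, because the Lie algebra of $\cG_\ell$ is perfect modulo $\ell$. The commutator subgroup of $H$ also contains the perfect groups $\Gamma_\ell^\circ$ with $\ell\notin\Sigma(H)$. The product of all these subgroups is normal in $\Gamma^\circ$. Its index is at most a constant times $\prod_{\ell\in\Sigma(H)}\ell^{(2v_\ell(N)+2)n^2}\le(c_1N^2)^{2n^2}$.
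\end{proof}

\begin{lemma}\label{mild}
The image $G$ of $\Gamma^\circ$ in the permutation group of $\Gamma^\circ/H$ is $c_3^{|\Sigma(H)|}$-mild.
\end{lemma}

\begin{proof}
The group $G$ is a quotient of $\prod_{\ell\in\Sigma(H)}\Gamma^\circ_\ell$. Let $Z$ be the image of the product of the radicals. Then $|Z|_p\le2^{n|\Sigma(H)|}$, and $G/Z$ is a product of at most $n|\Sigma(H)|$ simple groups $S_i\subset\GL_b(\F_{\ell_i})$, where $b=n^2$ and $\ell_i\ne p$. It suffices to bound the contribution of each $S_i$ to (M1) and (M2) in terms of $b$ and $p$.

By Jordan's theorem and \cite[Thm.~1.41]{Is08}, a $p$-subgroup $P\subset S_i$ has a characteristic abelian subgroup $P_0$ of index at most $J(b)^2$. The group $P_0$ is diagonalizable, so it has rank at most $b$. This settles (M1).

In the situation of (M2), a point stabilizer is the Galois group of a totally ramified extension of a complete discretely valued field $K$ with algebraically closed residue field. By Riemann--Hurwitz, its different has valuation less than $3$, for the normalized valuation of $K$. The same holds for the subextension $K_1/K$ whose group is the image $I=P\rtimes\langle u\rangle$ of the stabilizer in $S_i$.

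The element $u$ permutes the weights of $P_0$, so $u^{b!}$ centralizes $P_0$. Thus $I_0=P_0\times\langle u^{b!}\rangle$ has index at most $j=J(b)^2b!$ in $I$. Let $K_0=K_1^{I_0}$, and let $p^a>1$ be the exponent of $P_0$. There is a cyclic extension of $K_0$ of degree $p^a$ inside $K_1$, and its different has valuation less than $3j$, for the normalized valuation of $K_0$. This valuation is the average of the conductors of the characters of the extension. At least half of them are faithful. These have conductor greater than $p^{a-1}$, because in characteristic $p$ each upper ramification break of a cyclic $p$-extension is at least $p$ times the previous one. Hence $p^{a-1}<6j$, which bounds $|P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{\textbf{Step I}}. For open $H\subset\Gamma$, let $C_H\to C$ be the corresponding connected \'etale cover. Put $\Gamma''=\Gamma'\cap\Gamma^\circ$ and $\gamma_1=[\Gamma:\Gamma^\circ]\gamma$. A cover of $C'$ of degree at most $[\Gamma:\Gamma^\circ]$ dominates $C_{\Gamma''}$. Gonality does not increase when we pass to a dominated curve \cite[Prop.~A.1]{Po07}. So $C_{\Gamma''}$ has a non-constant function $\varphi$ of degree at most $\gamma_1$.

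The field $k(C_{\Gamma^\circ})(\varphi)$ equals $k(C_H)$ for some $H$ with $\Gamma''\subset H\subset\Gamma^\circ$. Then $[H:\Gamma'']\le\gamma_1$, and $\varphi$ has degree at most $\gamma_1$ on $C_H$. Put $N=[\Gamma^\circ:H]$, and let $G$ be as in Lemma \ref{mild}.

\textit{\textbf{Step II}}. Take $D=4n^2+1$ and $\varepsilon=1/(8n^2)$, and let $\delta$ be given by Theorem \ref{gon}. By Lemma \ref{level}, $|G|\le c_2N^{4n^2}$ and $|\Sigma(H)|!\le c_1N$. In particular $|\Sigma(H)|=o(\log N)$. So for large $N$, we have $|G|\le N^D$, and $G$ is $N^\delta$-mild by Lemma \ref{mild}.

If also $\gamma_1\le N^\delta$, Theorem \ref{gon} gives a subgroup of $\Gamma^\circ$ of index at most $N^\varepsilon$ with an abelian quotient of order at least $N^{7/8}$. By Lemma \ref{level} this order is at most $c_2N^{1/2}$, a contradiction for large $N$. Hence $N\le\max\{c_4,\gamma_1^{1/\delta}\}$, and
\begin{equation}\label{index}
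[\Gamma:\Gamma']\le[\Gamma:\Gamma'']\le c_5\gamma^\alpha,\qquad\alpha=1+1/\delta.
\end{equation}
This is (i).

Put $\Sigma=\Sigma(\Gamma'')$. The product of its elements is bounded by Lemma \ref{level} and \eqref{index}. For $\ell\notin\Sigma$ we have
\begin{equation}\label{sandwich}
\pi(\cG_\ell(\Z_\ell))=\Gamma^\circ_\ell\subset\Gamma'_\ell\subset\Gamma_\ell.
\end{equation}
So the compact group $\pi^{-1}(\Gamma'_\ell)$ contains the maximal compact subgroup $\cG_\ell(\Z_\ell)$, and equals it. The same applies to $\Gamma_\ell$ for $\ell>\ell_1$. This is (ii).

\textit{\textbf{Step III}}. For (iii), it suffices to show that $\Gamma$ runs through finitely many conjugacy classes as $f$ varies with $X$ and $n$ fixed.

First, the $V_\ell$ are tame on every curve over $\bar\F_p$ mapping to $X$. This is clear if $X$ is proper. Otherwise, wild inertia acts through a finite $p$-group with rational character \cite[Thm.~9.8]{De73}, and such an action is trivial if $n<p-1$.

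Next, spread out a geometric generic linear section to a family of curves $\mathcal C\to B$ mapping to $X$. We may assume that $B$ is a smooth connected $\bar\F_p$-variety, and that $\mathcal C$ is the complement of an \'etale divisor in a smooth proper curve over $B$. This family does not depend on $f$. The covers of $\mathcal C$ defined by open subgroups of $\Gamma$ are tame along the divisor \cite[Thm.~4.4]{KS10}, and are connected on the geometric generic fibre. By \cite[XIII, \S2]{SGA1}, they are connected on every geometric fibre. So if we fix a closed fibre $C_0$, then $\pi_1(C_0)$ maps onto $\Gamma$ for every $f$.

Fix a prime $\ell_0\ne p$. Litt \cite[\S1.1]{Li21} proved that $\pi_1(C_0)$ has only finitely many semisimple tame representations of dimension $n$ over $\Q_{\ell_0}$, up to isomorphism, which extend to the fundamental group of a model over some finite field. By \cite[3.4.1]{De80}, $V_{\ell_0}$ is one of them.

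Finally, let $V_\ell$ and $V_\ell'$ come from two families. They form pure compatible systems \cite[3.3.9]{De80}. The dimension of $\Hom_{\pi_1(C_0)}(V_\ell,V'_\ell)$ is the number of reciprocal poles of top weight of the $L$-function of $V_\ell^\vee\otimes V'_\ell$, so it is independent of $\ell$. The same holds for the two endomorphism algebras. By semisimplicity, $V_{\ell_0}\cong V'_{\ell_0}$ therefore implies $V_\ell\cong V'_\ell$ for all $\ell$. This proves the required finiteness.
\end{proof}

\section{Invariant dimensions}

Let $\ell>\ell_1$, and let $\mathcal O$ be a finite unramified extension of $\Z_\ell$ which splits $\cG_\ell$. Let $\rho$ be half the sum of the positive roots. For a dominant weight $\lambda$, write $V(\lambda)$ and $L(\lambda)$ for the irreducible modules in characteristic $0$ and in characteristic $\ell$. We use two facts.
\begin{itemize}
\item If $\langle\lambda+\rho,\beta^\vee\rangle\le\ell$ for all positive roots $\beta$, then $V(\lambda)$ reduces to $L(\lambda)$ \cite[II.5.6]{Ja03}.
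\item For restricted $\lambda$, the $L(\lambda)$ remain irreducible and pairwise non-isomorphic on $\cG_\ell(\F_\ell)$ \cite[13.3]{St68}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{inv}]
We only use \eqref{sandwich}, so the argument also applies to $\Gamma_\ell$. Root strings in $V_\ell$ have at most $n$ elements. Hence each highest weight $\lambda$ of $V_\ell^{\otimes m}$ satisfies
$$\langle\lambda,\beta^\vee\rangle\le m(n-1)\le\ell-\ell/n.$$
The numbers $\langle\rho,\beta^\vee\rangle$ are bounded in terms of $n$. As $\ell_1$ is large, both facts apply to $\lambda$.

By the Brauer--Nesbitt theorem, the number of trivial composition factors of the $\Gamma^\circ_\ell$-module $\bar V_\ell^{\otimes m}$ is then $\dim(V_\ell^{\otimes m})^{\Gamma^\circ_\ell}$. The invariants of the lattice form a direct summand of this rank. So their reduction is all of $(\bar V_\ell^{\otimes m})^{\Gamma^\circ_\ell}$. The group $\Gamma'_\ell/\Gamma^\circ_\ell$ has order less than $\ell$, and taking its invariants gives \eqref{invs}.

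Now let $m=1$, and choose a stable lattice $M_\lambda$ in each $V(\lambda)$ that occurs. Their reductions are absolutely irreducible and pairwise non-isomorphic. By the density theorem and Nakayama's lemma, $\mathcal O[\Gamma^\circ_\ell]$ maps onto $\prod_\lambda\operatorname{End}(M_\lambda)$. So over $\mathcal O$, every stable lattice in $V_\ell$ is a direct sum of copies of the $M_\lambda$. In particular it is a $\cG_\ell$-module, and $\bar V_\ell$ is semisimple for $\Gamma^\circ_\ell$. By averaging, $\bar V_\ell$ is semisimple for $\Gamma'_\ell$.
\end{proof}

\section{Sharpness}

\noindent\textbf{Example 1.} Suppose that $\Gamma$ is infinite. Then Theorem \ref{main}(i) fails for every $\alpha<1$. Indeed, $C'=C_H$ has $\Gamma'=H$ and gonality at most $\gon(C)[\Gamma:H]$.

\medskip
\noindent\textbf{Example 2.} Let $\ell>\ell_1$, and suppose that $\Gamma_\ell=\Gamma_\ell^\circ\neq1$. Then the equality in \eqref{invs} fails for $m=2a\ell$, where $a\ge1$ is an integer bounded in terms of $n$.

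\begin{proof}
The weight $2\rho$ lies in the root lattice, and $V_\ell$ is a faithful representation of the semisimple group $\bG_\ell$. So $V(2\rho)$ occurs in $V_\ell^{\otimes a}$ for some $a\ge1$. We can bound $a$ in terms of $n$, since there are only finitely many possibilities for the root system and the weights of $V_\ell$. Then $V(2j\rho)$ occurs in $V_\ell^{\otimes aj}$. Take $j=1$, $(\ell-1)/2$ and $(3\ell-1)/2$; these add up to $2\ell$.

The corresponding saturated sublattices reduce to $L=L(2\rho)$, to the Steinberg module $\St$, and to $\St\otimes L^{(1)}$, where $L^{(1)}$ is the Frobenius twist \cite[II.3.17--3.19]{Ja03}. All three are irreducible and self-dual. So after extension of scalars, $\bar V_\ell^{\otimes2a\ell}$ contains the $\cG_\ell$-module
$$\Hom(\St\otimes L^{(1)},\ \St\otimes L).$$
Since diagram automorphisms fix $2\rho$, the modules $L^{(1)}$ and $L$ are isomorphic on $\cG_\ell(\F_\ell)$. This gives a non-zero $\Gamma_\ell$-invariant. It is not $\cG_\ell$-invariant, because $(3\ell-1)\rho$ is not a weight of $\St\otimes L$. Hence it does not come from an invariant in characteristic zero.
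\end{proof}

\end{document}
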